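\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\LV}{\mathcal L_V}
\newcommand{\LC}{\mathcal L_C}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The exact range of Strichartz estimates]{The exact range of global-in-time Strichartz estimates on scattering manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which global-in-time Strichartz estimates hold for $\LV=\Delta_g+V$ on a nontrapping or mildly trapping scattering manifold of dimension $n\ge2$, for every smooth real potential of inverse-square decay. Zero may be a resonance or an eigenvalue, and there may be infinitely many negative eigenvalues. On the continuous subspace, the $L^q_tL^r_z$ estimate holds if and only if no zero energy solution decays like $|z|^{1-n/2-\nu}$ with $\nu>0$ and $1-2/q\le\nu<1+2/q$, and, when $q=2$, the operator induced on the boundary is strictly positive. For nontrapping metrics we also characterize the double endpoint inhomogeneous estimate.
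\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the estimate
\begin{equation}\label{str}
\|e^{it\LV}u_0\|_{L^q(\R;L^r(X^\circ))}\le C\|u_0\|_{L^2(X^\circ)},\qquad \LV=\Delta_g+V,
\end{equation}
on a scattering manifold $(X^\circ,g)$ in the sense of Melrose \cite{Me2}. Here $\Delta_g\ge0$ is the Laplacian and the pair $(q,r)$ is \emph{admissible}:
\[
2\le q,r\le\infty,\qquad 2/q+n/r=n/2,\qquad (q,r,n)\ne(2,\infty,2).
\]
For nontrapping metrics, Hassell--Tao--Wunsch \cite{HTW} obtained the estimate locally in time. Hassell--Zhang \cite{HZ} obtained it globally, for $n\ge3$ and $V=O(\langle z\rangle^{-3})$. For thin hyperbolic trapped sets, $V=0$ and $q>2$, the local estimate is due to Burq--Guillarmou--Hassell \cite{BGH}, and the global one, for $n\ge3$, to Bouclet--Mizutani \cite{BM}. On negatively curved surfaces the thinness condition has since been removed, by Huang--Sogge--Tao--Zhang \cite{HSTZ} for hyperbolic ends and, locally in time, by Z.~Zhang \cite{Zh} for conic ends. Our starting point is the work of J.~Zhang and Zheng \cite{ZZ}. They allowed $V=O(\langle z\rangle^{-2})$ in the nontrapping case, and $V=O(\langle z\rangle^{-2-\epsilon})$ with $q>2$ in the trapping case, for $n\ge3$ and under two spectral hypotheses recalled below. We remove these restrictions and find a necessary and sufficient condition.

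Let $X$ be a compact connected manifold of dimension $n\ge2$, with interior $X^\circ$, boundary $Y$ and boundary defining function $x$. A scattering metric has, near $Y$, the form
\[
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}=d\rho^2+\rho^2h(1/\rho),\qquad \rho=1/x,
\]
where $h(x)$ is a smooth family of metrics on $Y$. We extend $\rho$ to a smooth function $\rho\ge1$ on $X^\circ$. Our only assumption on the potential is
\begin{equation}\label{A1}
V\in x^2C^\infty(X),\qquad V\text{ real}.
\end{equation}
Then $\LV$ has no positive eigenvalues (see \cite{Me2,GHS}). Put
\[
P_c=\one_{(0,\infty)}(\LV),\qquad V_0=(x^{-2}V)|_Y,\qquad P_Y=\Delta_{h(0)}+V_0+(n-2)^2/4.
\]
In \cite{ZZ} it is assumed that $P_Y>0$ and that $\LV$ has no nonpositive eigenvalue and no zero resonance. We assume neither.

A solution of $\LV\psi=0$ is a \emph{state of order} $\nu>0$ if
\[
\psi=\rho^{1-n/2-\nu}\big(\phi(y)+o(1)\big)\quad\text{as }\rho\to\infty,\qquad \phi\not\equiv0.
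\]
By elliptic regularity on dyadic annuli this may be differentiated, and $P_Y\phi=\nu^2\phi$. The state is a resonance if $\nu\le1$ and an eigenfunction if $\nu>1$. Let $\OO\subset(0,\infty)$ be the set of orders that occur. Our criterion is
\begin{equation}\label{C}
\OO\cap\Big[1-\frac2q,\,1+\frac2q\Big)=\emptyset,\qquad\text{and }P_Y>0\text{ if }q=2.
\end{equation}

Let $K\subset S^*X^\circ$ be the trapped set and $\pi(K)$ its projection. We call $g$ \emph{mildly trapping} if the following two conditions hold.
\begin{itemize}
\item[(T1)] For each $\beta\in C_c^\infty(X^\circ)$, all $\lambda\ge1$ and all $\epsilon\neq0$,
\[
\|\beta(\Delta_g-\lambda^2-i\epsilon)^{-1}\beta\|_{L^2\to L^2}\le C\lambda^{-1}\log(1+\lambda).
\]
\item[(T2)] There is $\beta_K\in C_c^\infty(X^\circ)$, equal to $1$ near $\pi(K)$, such that for each $\varphi\in C_c^\infty(0,\infty)$, each admissible pair and all $\lambda\ge2$,
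\[
\|\beta_Ke^{it\Delta_g}\varphi(\lambda^{-2}\Delta_g)u_0\|_{L^q([0,\lambda^{-1}\log\lambda];L^r)}\le C\|u_0\|_{L^2}.
\]
\end{itemize}
Nontrapping metrics qualify, by \cite{VZ}, with $\beta_K=0$. So do the metrics of \cite{BGH}, which are those of \cite[Theorem 1.1(ii)]{ZZ}. For them (T1) is proved in \cite{NZ,D}, and (T2) follows for all admissible pairs from the logarithmic time dispersive estimate \cite[Proposition 3.9]{BGH} and the Keel--Tao theorem \cite{KT}; see \cite[Theorem 3.8]{BGH}. Both conditions are also established in \cite{Zh} for the surfaces treated there.

\begin{theorem}\label{thm}
Let $(X^\circ,g)$ be a scattering manifold of dimension $n\ge2$, let $V$ satisfy \eqref{A1}, and let $(q,r)$ be admissible.

(i) Let $0<E_0<\infty$. With no assumption on the geodesic flow, \eqref{str} holds on the range of $\one_{(0,E_0]}(\LV)$ if and only if \eqref{C} holds.

(ii) If $g$ is nontrapping or mildly trapping, then
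\[
\|e^{it\LV}P_cu_0\|_{L^q(\R;L^r(X^\circ))}\le C\|u_0\|_{L^2(X^\circ)}\quad\text{for all }u_0\in L^2(X^\circ)
\]
if and only if \eqref{C} holds.
\end{theorem}

\begin{remark}
Under the hypotheses of \cite{ZZ}, $\OO=\emptyset$ and $P_c=I$. Thus \cite[Theorem 1.1(ii)]{ZZ} holds with $\epsilon=0$, and also for $q=2$, a case excluded in \cite{BGH,BM} even for $V=0$. Whenever $\OO=\emptyset$, all estimates with $q>2$ hold. This includes the supercritical case where $P_Y$ has negative eigenvalues, so that $\LV$ has infinitely many. It also includes $n=2$ with $V\ge0$, by the maximum principle.
\end{remark}

\begin{remark}
A resonance of order $\nu$ imposes $2/q<1-\nu$ on pairs with $q<\infty$, and an eigenfunction imposes $2/q\le\nu-1$. Every order occurs: take $\psi=\rho^{1-n/2-\nu}$ and $V=-\Delta_g\psi/\psi$. On $\R^n$, for rapidly decaying $V$, such restrictions are familiar from the $L^p$ theory of wave operators \cite{Y,GG}, which gives sufficiency in open ranges of exponents. Threshold expansions for inverse-square decay are found in \cite{W,GH,SW}, and the failure of the endpoint for the critical Hardy potential in \cite{Mi}. For slower decay than \eqref{A1}, all nontrivial estimates can fail even when $V\ge0$ \cite{GVV}.
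\end{remark}

If two pairs satisfy \eqref{C} and are not both the endpoint, the corresponding inhomogeneous estimate follows from Theorem \ref{thm} and the Christ--Kiselev lemma \cite{CK}. The remaining case has a strictly stronger criterion. Write $2^*=2n/(n-2)$ and $2_*=2n/(n+2)$.

\begin{theorem}\label{thm-in}
Let $n\ge3$, let $g$ be nontrapping, and let $V$ satisfy \eqref{A1}. Then
\begin{equation}\label{inh}
\Big\|\int_0^te^{i(t-s)\LV}P_cF(s)\,ds\Big\|_{L^2(\R;L^{2^*})}\le C\|F\|_{L^2(\R;L^{2_*})}
\end{equation}
holds for all $F\in C_c^\infty(\R\times X^\circ)$ if and only if $P_Y>0$ and $\OO\cap(0,2]=\emptyset$.
\end{theorem}

We do not prove \eqref{inh} for trapping metrics, and we give no new examples satisfying (T1) and (T2).

As in \cite{RoS,BPST,ZZ}, we pass from smoothing to Strichartz estimates by perturbation. However, the weight $\rho^{-1}$ used there need not be Kato smooth here. We therefore work at one dyadic energy $\lambda^2$ at a time. The region $\rho\lesssim1/\lambda$ is controlled by the zero energy operator, and the rest by a Morawetz identity and a compactness argument on the limiting cone, in the spirit of \cite{BR}. At $q=2$ a radiation estimate replaces the Christ--Kiselev lemma.

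We write $\|\cdot\|$ for the $L^2$ norm and the corresponding operator norm, $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$, and $L^qL^r$ for $L^q(\R;L^r)$. Put $D_t=-i\partial_t$, $\sigma=2/q$ and $I_\lambda=[\lambda^2,4\lambda^2]$. The \emph{time frequencies} of a function form the support of its Fourier transform in $t$. Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $[0,1]$ and supported in $[0,2)$, and put $\chi_R=\chi(\rho/R)$. The case $q=\infty$ is trivial, so we assume $q<\infty$.

Section 2 contains estimates on the end. The two parts of Theorem \ref{thm} are proved in Sections 3 and 4, and Theorem \ref{thm-in} in Section 5. The appendix collects facts on Kato smoothing and time frequencies.

\section{Preliminaries: b-geometry and estimates on the end}

We repeatedly use Caccioppoli's inequality. If $(\LV-\zeta)w=f$ and $\theta$ is a real cutoff or weight, integration by parts gives
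\begin{equation}\label{cacc}
\|\theta\nabla w\|^2\lesssim\int\theta^2|f||w|+\int\big(|\nabla\theta|^2+\theta^2|\zeta|+\theta^2|V|\big)|w|^2.
\end{equation}
Let $\|v\|_{(s)}=\|\rho^{-s}v\|+\|\rho^{1-s}\nabla v\|$. Sobolev's inequality on dyadic annuli and $\ell^2\subset\ell^r$ give
\begin{equation}\label{sob}
\|v\|_{L^r}\lesssim\|v\|_{(\sigma)}.
\end{equation}
Let $\LC$ be the differential operator $\Delta+V_0\rho^{-2}$ on the open cone $C(Y)=(0,\infty)\times Y$ with metric $d\rho^2+\rho^2h(0)$.

\begin{lemma}\label{lem:b}
Let $0<s<2$, and suppose that $P_Y$ has no eigenvalue $\mu^2$ with $\Re\mu=s-1$. Then $N_s=\{\psi\in\rho^sL^2:\LV\psi=0\}$ is finite dimensional. For each compactly supported $v\in H^2$ there is $\psi\in N_s$ with
\[
\|v-\psi\|_{(s)}\le C\|\rho^{2-s}\LV v\|.
\]
If $s<1$, or if $P_Y\ge\nu_0^2>0$ and $s<1+\nu_0$, every element of $N_s$ is either rapidly decreasing or a state of order $\nu>1-s$.
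\end{lemma}

\begin{proof}
The operator $\rho^2\LV$ is an elliptic b-operator, and
\[
\rho^2\LC(\rho^{1-n/2+\mu}\phi)=\rho^{1-n/2+\mu}(P_Y-\mu^2)\phi.
\]
Also $\rho^{1-n/2+\mu}\in\rho^sL^2$ near infinity exactly when $\Re\mu<s-1$. So the weight is not indicial. By \cite[Chapter 5]{Me1}, $\LV:\rho^sH^2_b\to\rho^{s-2}L^2$ is Fredholm and its null elements are polyhomogeneous, with leading exponent an indicial root. In the two cases listed, that root is real and negative. It is a simple pole of $(P_Y-\mu^2)^{-1}$, so the leading term has no logarithm.
\end{proof}

On the end, write $dv_g=m^2\,d\rho\,dv_{h(0)}$ and $U=mw$. Primes denote $\rho$-derivatives. The equation $(\LV-\zeta)w=f$ becomes
\begin{equation}\label{ode}
-U''+\Lambda(\rho)U-\zeta U=F:=mf-WU,\qquad W=O(\rho^{-2}),
\end{equation}
where $\Lambda(\rho)$ is the operator on $L^2(Y,dv_{h(0)})$ with form $\rho^{-2}\int|d_yU|^2_{h(1/\rho)}$. We have $|m\nabla w-\nabla U|\lesssim\rho^{-1}|U|$. Fix $R_0$ so large that $\{\rho\ge R_0/2\}$ lies in the collar and, in the sense of forms,
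\begin{equation}\label{conv}
-\Lambda'\ge\frac{11}{6\rho}\Lambda\qquad\text{for }\rho\ge R_0/2.
\end{equation}
For $R\ge R_0$, working \emph{in units $R=1$} means replacing $g,\rho,V$ by $R^{-2}g,\rho/R,R^2V$. All the bounds above then hold on $\{\rho\ge1/2\}$, uniformly in $R$. We write $\nabla^\perp$ for the angular part of the gradient.

The next lemma is a Morawetz estimate, based on the energy function used in \cite{CV}. It is important that the first constant on the right does not depend on $L$.

\begin{lemma}\label{lem:mor}
For each $\delta>0$ there are $C,M$ with the following property. Let $R\ge R_0$, $L\ge1$ and $\zeta=\tau+i\epsilon$, with $\tau R^2\ge\delta^2$ and $|\epsilon|\le\tau$. For $w\in H^2$ put $f=(\LV-\zeta)w$ and $e=|\nabla w|^2+\tau|w|^2$. Then
\begin{multline*}
\int_{\rho\ge R}\Big[\Big(1+\frac\rho{LR}\Big)^{-4/3}e+\Big(1+\frac\rho{LR}\Big)^{-1}|\nabla^\perp w|^2\Big]\\
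\le C\int_{R\le\rho\le MR}e+CLR\int|f|\big(\sqrt\tau|w|+\one_{\rho\ge R}|\nabla w|\big).
\end{multline*}
\end{lemma}

\begin{proof}
Take units $R=1$ and, by density, $w\in C_c^\infty$. With norms in $L^2(Y)$, let $\mathcal E=\|U'\|^2+\tau\|U\|^2-\langle\Lambda U,U\rangle$. Put
\[
b=3L\big(1-(1+\rho/L)^{-1/3}\big),\qquad a=(1-\chi)b.
\]
From $\int(a\mathcal E)'d\rho=0$ and \eqref{ode},
\[
\int\Big[a'\big(\|U'\|^2+\tau\|U\|^2\big)-\langle(a\Lambda'+a'\Lambda)U,U\rangle\Big]d\rho=2\Re\int a\langle F+i\epsilon U,U'\rangle\,d\rho.
\]
We have $b'=(1+\rho/L)^{-4/3}\le b/\rho$ and $b\sim\rho(1+\rho/L)^{-1}$. By \eqref{conv}, $-a\Lambda'-a'\Lambda\ge\frac{5b}{6\rho}\Lambda$ for $\rho\ge2$. So the left side controls the integral in the lemma, up to $C\int_{1\le\rho\le2}e$.

On the right, $a|W|\lesssim\rho^{-2/3}b'$. The $W$ term is therefore absorbed on $\rho\ge M$, with $M$ independent of $L$. The $f$ term has the stated bound because $a\le3L$. Finally, $|\epsilon|\|w\|^2=|\Im\langle f,w\rangle|$, and $\int_{\rho\ge1}e\lesssim\tau\|w\|^2+\int|f||w|$ by \eqref{cacc}. Hence the $\epsilon$ term is at most $CL|\epsilon|\tau^{-1/2}\int_{\rho\ge1}e\lesssim L\sqrt\tau\int|f||w|$.
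\end{proof}

The multiplier in the next proof is that of the radiation condition \cite{IS}; compare the $r^p$ method of \cite{DR}. Put $\omega=(1+\rho/R)^{-2/3}$ and
\[
\|w\|_Z=R^{-1}\|\omega w\|+\|\omega\nabla w\|+\|(\rho/R)^{1/3}\nabla^\perp w\|_{\{\rho\ge R\}}.
\]
This is equivalent to a Hilbert norm.

\begin{lemma}\label{lem:rad}
Let $n\ge3$. Uniformly in $R\ge R_0$ and $\zeta\in\mathbb C$, for $w\in\rho^{-4/3}H^2$,
\[
\|w\|_{L^{2^*}}\lesssim\|w\|_Z\lesssim R^{-1}\|\omega w\|+\|\omega\nabla w\|+R\|\omega^{-2}(\Delta_g-\zeta)w\|.
\]
\end{lemma}

\begin{proof}
Again take $R=1$ and $w\in C_c^\infty$. The scale invariant Sobolev inequality on $X^\circ$ (see \cite[Appendix C]{BM}) gives $\|\chi_2w\|_{L^{2^*}}\lesssim\|\nabla(\chi_2w)\|\lesssim\|w\|_Z$. Cut the remainder into dyadic pieces $\rho\sim S\geq 1$ and finitely many angular charts. Let $z_S$ be the part of $\|w\|_Z$ coming from $\rho\sim S$. A piece $v$ satisfies $\|\partial_\rho v\|\lesssim S^{2/3}z_S$ and $\|\nabla^\perp v\|\lesssim S^{-1/3}z_S$. In the coordinates $(\rho,Sy)$, the inequality $\|v\|_{L^{2^*}}\lesssim\prod_i\|\partial_iv\|^{1/n}$ gives
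\[
\|v\|_{L^{2^*}}\lesssim S^{(3-n)/(3n)}z_S\le z_S.
\]
Since $2^*\ge2$, summing proves the first inequality.

For the second, apply \eqref{ode} with $V=0$ to $U=m(1-\chi)w$. Then $\|\rho^{4/3}F\|$ is bounded by the right side of the lemma. Write $\zeta=k^2$ with $\Im k\ge0$, and let $Q=U'-ikU$, so that $Q'=\Lambda U-ikQ-F$. With norms in $L^2(Y)$,
\[
\big(\|Q\|^2-\langle\Lambda U,U\rangle\big)'=-\langle\Lambda'U,U\rangle+2\Im k\big(\|Q\|^2+\langle\Lambda U,U\rangle\big)-2\Re\langle F,Q\rangle.
\]
Multiply by $\rho^{5/3}$, integrate, and use \eqref{conv}:
\[
\int\rho^{2/3}\Big(\frac53\|Q\|^2+\frac16\langle\Lambda U,U\rangle\Big)d\rho\le2\int\rho^{5/3}\|F\|\|Q\|\,d\rho.
\]
By Cauchy--Schwarz, $\|\rho^{1/3}\nabla^\perp U\|\lesssim\|\rho^{4/3}F\|$. The difference between $\nabla^\perp U$ and $m\nabla^\perp w$, including the cutoff, contributes at most $C(\|\omega w\|+\|\omega\nabla w\|)$.
\end{proof}

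\section{Strichartz estimates for $\LV$ at bounded energy}

Here we prove Theorem \ref{thm}(i). Condition \eqref{C} is assumed in \S3.1 and \S3.2.

\subsection{Resolvent and smoothing estimates}

\begin{lemma}\label{lem:int}
After increasing $R_0$, there is $\delta\in(0,1]$ with the following property. Let $R\ge R_0$, $\delta^2\le\tau R^2\le4\delta^2$, $w\in H^2_{\rm loc}$ and $f=(\LV-\tau)w$. Put $E=\|w\|_{\{R/2\le\rho\le3R\}}$ and $D=R^2\|f\|_{\{\rho\le3R\}}$. Then $\|\chi_Rw\|\lesssim E+D$. If $f=0$, then also $\|\chi_Rw\|_{(\sigma)}\lesssim R^{-\sigma}E$.
\end{lemma}

\begin{proof}
Choose $s>\sigma$ close to $\sigma$, so that Lemma \ref{lem:b} applies and no order lies in $(1-s,1-\sigma)$. For $\sigma=1$ this uses $P_Y>0$. By \eqref{C}, all states in $N_s$ have order at least $1+\sigma$. By finite dimensionality,
\begin{equation}\label{psi}
|\psi|+\rho|\nabla\psi|\lesssim\rho^{-n/2-\sigma}\|\psi\|,\qquad\psi\in N_s.
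\end{equation}
Until $\delta$ is fixed, constants are independent of it. Let $v=\chi_Rw$. Then $\LV v=\tau v+G$, where $G=\chi_Rf+[\LV,\chi_R]w$, and $R^2\|[\LV,\chi_R]w\|\lesssim E+D$ by \eqref{cacc}. Lemma \ref{lem:b} gives $v=\psi+v_1$ with $\psi\in N_s$ and
\begin{equation}\label{v1}
R^s\|v_1\|_{(s)}\lesssim R^2\|\LV v\|\lesssim\delta^2\|v\|+E+D=:B.
\end{equation}
Since $\langle\LV v,\psi\rangle=0$, we have $\tau\langle v,\psi\rangle=-\langle G,\psi\rangle$. The commutator is supported in $\rho\sim R$, so \eqref{psi} gives
\[
|\langle v,\psi\rangle|\lesssim\delta^{-2}(D+R^{-\sigma}E)\|\psi\|.
\]
As $s>\sigma$, \eqref{psi} also gives $\|\rho^s\psi\|_{\{\rho\le2R\}}\lesssim R^{s-\sigma}\|\psi\|$. For large $R$,
\[
\tfrac12\|\psi\|^2\le\int_{\rho\le2R}|\psi|^2=\langle v,\psi\rangle-\int_{\rho\le2R}v_1\bar\psi,
\]
and therefore
\begin{equation}\label{psi2}
\|\psi\|\lesssim\delta^{-2}(D+R^{-\sigma}E)+R^{-\sigma}B.
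\end{equation}
Thus $\|v\|\le\|\psi\|+(2R)^s\|v_1\|_{(s)}\lesssim\delta^2\|v\|+\delta^{-2}(E+D)$. Fixing $\delta$ small proves the first claim. If $f=0$, then $B\lesssim E$, and
\[
\|v\|_{(\sigma)}\lesssim\|\psi\|+R^{s-\sigma}\|v_1\|_{(s)}\lesssim R^{-\sigma}E
\]
by \eqref{psi}--\eqref{psi2}.
\end{proof}

\begin{lemma}\label{lem:qm}
Given $\tau_1,M,\eta>0$, there is $C$ such that for $0<\tau\le\tau_1$ and $w\in H^2$,
\[
\|w\|_{\{\rho\le M/\sqrt\tau\}}\le\eta\|w\|+C\tau^{-1}\|(\LV-\tau)w\|.
\]
\end{lemma}

\begin{proof}
Otherwise there are $\tau_k\to\tau_\infty$ and $w_k$ with $\|w_k\|=1$, $\tau_k^{-1}\|(\LV-\tau_k)w_k\|\to0$ and $\|w_k\|_{\{\rho\le M/\sqrt{\tau_k}\}}\ge\eta$. If $\tau_\infty>0$, a subsequence converges in $L^2_{\rm loc}$ to an eigenfunction with eigenvalue $\tau_\infty$, which is impossible.

If $\tau_\infty=0$, the functions $\tau_k^{-n/4}w_k(\rho/\sqrt{\tau_k},y)$ are bounded in $H^2_{\rm loc}(C(Y))$. A subsequence converges in $L^2_{\rm loc}$ to some $w_\infty\in L^2(C(Y))$ with $\LC w_\infty=w_\infty$. Expand $w_\infty$ in eigenfunctions of $P_Y$. Each coefficient solves a Bessel equation of real or imaginary order, and no nonzero solution is square integrable at infinity. Hence $w_\infty=0$. Put $R_k=\delta/\sqrt{\tau_k}$. The mass of $w_k$ on $\{R_k/2\le\rho\le\max(3R_k,M/\sqrt{\tau_k})\}$ tends to zero. By Lemma \ref{lem:int}, so does its mass on $\{\rho\le R_k\}$. This is a contradiction.
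\end{proof}

From now on, given $\lambda>0$, we take
\[
R=\max(\delta/\lambda,R_0),\qquad\omega=(1+\rho/R)^{-2/3}.
\]
Fix $\lambda_1<\infty$. For $\lambda\le\lambda_1$ we have $\lambda R\sim1$.

\begin{proposition}\label{prop:low}
Let $0<\lambda\le\lambda_1$. For $\tau\in I_\lambda$ and $0<|\epsilon|\le\tau$,
\begin{equation}\label{reslow}
\|\omega(\LV-\tau-i\epsilon)^{-1}\omega\|\lesssim R^2.
\end{equation}
If $u=e^{it\LV}u_0$ with $u_0=\one_{I_\lambda}(\LV)u_0$, then
\begin{equation}\label{smlow}
R^{-1}\|\omega u\|_{L^2L^2}+\|\one_{\rho\ge R}\,\omega\nabla u\|_{L^2L^2}+\|\one_{\rho\ge R}(\rho/R)^{-1/2}\nabla^\perp u\|_{L^2L^2}\lesssim\|u_0\|.
\end{equation}
\end{proposition}

\begin{proof}
Take units $R=1$, so that $\tau\sim1$. Let $(\LV-\tau-i\epsilon)w=f$. Let $N_L^2$ be $\|w\|^2_{\{\rho\le1\}}$ plus the left side of Lemma \ref{lem:mor}, and put
\[
B^2=\|f\|^2+\int|f|\big(|w|+\one_{\rho\ge1}|\nabla w|\big).
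\]
That lemma and \eqref{cacc} give $N_L\le C_0\|w\|_{\{\rho\le2M\}}+C_LB$, with $C_0$ and $M$ independent of $L$. Apply Lemma \ref{lem:qm} to $\chi_Lw$, where $L\ge2M$. Since $\epsilon^2\|w\|^2\le|\epsilon|\int|f||w|\lesssim B^2$ and $\|[\LV,\chi_L]w\|\lesssim L^{-1}N_L$, we obtain
\[
\|w\|_{\{\rho\le2M\}}\le C\eta N_L+C_\eta(L^{-1}N_L+B).
\]
Choosing $\eta$ small and then $L$ large yields $N_1\le N_L\lesssim B$.

Now $B^2\lesssim\|f\|^2+\|\omega^{-1}f\|N_1$, which proves \eqref{reslow}. Also $\|w\|\le|\epsilon|^{-1}\|f\|$, so $B^2\lesssim|\epsilon|^{-1}\|f\|^2$ by \eqref{cacc}. Lemma \ref{kato} then proves \eqref{smlow}.
\end{proof}

\subsection{Sufficiency}

The next lemma will also be used at high energy.

\begin{lemma}\label{lem:tr}
Let $n\ge3$, $\lambda>0$ and $A\ge1$. Suppose that \eqref{str} holds for $\Delta_g$ on the range of $\one_{I_\lambda}(\Delta_g)$, with a constant independent of $\lambda$. Suppose also that $\|\omega(\Delta_g-\tau-i\epsilon)^{-1}\omega\|\le AR/\lambda$ for $\tau\in I_\lambda$ and $0<\epsilon\le\lambda^2$. If $\tilde u\in L^\infty L^2$ has time frequencies in $I_\lambda$ and $(D_t-\Delta_g)\tilde u=F$, then
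\[
\|\tilde u\|_{L^qL^r}\lesssim\|\tilde u\|_{L^\infty L^2}+AR\|\omega^{-2}F\|_{L^2L^2}.
\]
\end{lemma}

\begin{proof}
Define $v_\epsilon$ by $\hat v_\epsilon(\tau)=-(\Delta_g-\tau-i\epsilon)^{-1}\hat F(\tau)$. The resolvent at a nonreal point maps $\rho^{-4/3}L^2$ to $\rho^{-4/3}H^2$. The hypothesis, \eqref{cacc}, the bound $\lambda R\ge\delta$ and Lemma \ref{lem:rad} therefore give $\|\hat v_\epsilon(\tau)\|_Z\lesssim AR\|\omega^{-2}\hat F(\tau)\|$. By Plancherel's theorem and Lemma \ref{lem:rad} again,
\[
\|v_\epsilon\|_{L^2L^{2^*}}\lesssim AR\|\omega^{-2}F\|_{L^2L^2}.
\]
Moreover $\frac d{dt}\|v_\epsilon\|^2=2\epsilon\|v_\epsilon\|^2+2\Re\langle iF,v_\epsilon\rangle$. Integrating over $[t,\infty)$ gives
\[
\|v_\epsilon(t)\|^2\le2\|\omega^{-1}F\|_{L^2L^2}\|\omega v_\epsilon\|_{L^2L^2}\lesssim A^2R^2\|\omega^{-2}F\|_{L^2L^2}^2.
\]
Let $v$ be a weak limit as $\epsilon\to0$. It obeys both bounds, hence the $L^qL^r$ bound by H\"older's inequality, and $(D_t-\Delta_g)v=F$. So $\tilde u-v\in L^\infty L^2$ is a free solution with time frequencies in $I_\lambda$. Its data lie in the range of $\one_{I_\lambda}(\Delta_g)$, and the first hypothesis applies.
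\end{proof}

By Lemma \ref{LP} it suffices to prove $\|u\|_{L^qL^r}\lesssim1$ uniformly in $\lambda\le\lambda_1$, for $u$ as in Proposition \ref{prop:low} with $\|u_0\|=1$.

\emph{The interior.} By \eqref{smlow}, $\hat u(\tau)\in L^2_{\rm loc}$ for almost every $\tau$, and $(\LV-\tau)\hat u(\tau)=0$. We have
\[
\|\chi_R\hat u(\tau)\|_{(\sigma)}\lesssim R^{-\sigma}\|\omega\hat u(\tau)\|,
\]
by Lemma \ref{lem:int} if $R=\delta/\lambda$, and by \eqref{cacc} if $R=R_0$. Now Plancherel's theorem, \eqref{smlow} and \eqref{sob} give $\|\chi_Ru\|_{L^2L^r}\lesssim R^{1-\sigma}$. By \eqref{bern}, $\|\chi_Ru\|_{L^qL^r}\lesssim(\lambda R)^{1-\sigma}\lesssim1$.

\emph{The exterior, $n\ge3$.} The function $\tilde u=(1-\chi_R)u$ satisfies
\begin{equation}\label{ext}
(D_t-\Delta_g)\tilde u=F:=V\tilde u+[\Delta_g,\chi_R]u,\qquad R\|\omega^{-2}F\|_{L^2L^2}\lesssim1,
\end{equation}
by \eqref{smlow} and $R^2|V|\omega^{-2}\lesssim\omega$ on $\{\rho\ge R\}$. By \cite[Theorem 1.2]{BM}, for $n\ge3$ and any $f_0\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, the operator $f_0(\Delta_g)e^{it\Delta_g}$ maps $L^2$ to $L^qL^r$ for every admissible pair, whatever the trapping. Also $V=0$ satisfies \eqref{C}, so \eqref{reslow} holds for $\Delta_g$. Lemma \ref{lem:tr} applies with $A\sim1$ and gives $\|\tilde u\|_{L^qL^r}\lesssim1$.

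\emph{The exterior, $n=2$.} Here $q>2$. Take units $R=1$. On each boundary circle let $\theta$ be arclength for $h(0)$. Then $g=d\rho^2+\rho^2k^2d\theta^2$, with $k-1$ and $\partial_\theta k$ both $O(\rho^{-1})$, and $\partial_\rho k=O(\rho^{-2})$. Let $H$ be the Friedrichs Laplacian of the flat cone $C(Y)$. On $\{\rho\ge1\}$,
\[
(\Delta_g-H)w=\rho^{-2}\partial_\theta\big((1-k^{-2})\partial_\theta w\big)+O(\rho^{-2})\cdot\nabla w.
\]
Regard $\tilde u$ as a function on the cone. By \eqref{ext} and \eqref{smlow},
\[
(D_t-H)\tilde u=F_1+\rho^{-3/2}\partial_\theta F_2,\qquad\|\rho^{2/3}F_1\|_{L^2L^2}+\|F_2\|_{L^2L^2}\lesssim1,
\]
with $F_1,F_2$ supported in $\{\rho\ge1\}$. Let $\Pi=\one_{[\lambda^2/2,8\lambda^2]}(H)$. Lemma \ref{ell} bounds $(1-\Pi)\tilde u$. For the other part we use
\begin{equation}\label{cone}
\|\rho^{-2/3}e^{itH}\Pi f\|_{L^2L^2}+\|\one_{\rho\ge1}\rho^{-3/2}\partial_\theta e^{itH}\Pi f\|_{L^2L^2}\lesssim\|f\|.
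\end{equation}
To see this, expand in Fourier modes in $\theta$ and use the Hankel transform and Plancherel's theorem in $t$, as in \cite{BPST}. This reduces \eqref{cone} to
\[
\sup_{\nu\ge0}\int_0^\infty J_\nu(\rho)^2\rho^{-1/3}d\rho<\infty,\qquad\sup_{\nu\ge1}\nu^2\int_0^\infty J_\nu(\rho)^2\rho^{-2}d\rho<\infty;
\]
for $\nu<1$ the second term of \eqref{cone} is dominated by the first. Both bounds follow from the Weber--Schafheitlin formula
\[
\int_0^\infty J_\nu^2\rho^{-a}d\rho=c_a\frac{\Gamma(\nu+\frac{1-a}2)}{\Gamma(\nu+\frac{1+a}2)},\qquad0<a<2\nu+1.
\]
Ford \cite[Theorem 5.1]{F} proved the global Strichartz estimates for $e^{itH}$. Duhamel's formula, the dual of \eqref{cone} and the Christ--Kiselev lemma now give $\|\Pi\tilde u\|_{L^qL^r}\lesssim1$. This proves sufficiency.

\subsection{Necessity}

Suppose that the estimate in (i) holds. By \eqref{bern}, the projection $\Pi_\lambda=\one_{[\lambda^2/2,2\lambda^2]}(\LV)$ satisfies
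\begin{equation}\label{Pi}
\|\Pi_\lambda\|_{L^2\to L^r}\lesssim\lambda^\sigma\qquad\text{for small }\lambda.
\end{equation}
If \eqref{C} fails, then $P_Y\phi=\nu^2\phi$ for some real $\phi$ of norm $1$, and one of the following holds:
\begin{itemize}
\item[(a)] $\nu\in[1-\sigma,1+\sigma)$, and $\phi$ is the leading coefficient of a state $\psi$ of order $\nu$;
\item[(b)] $\sigma=1$ and $\nu^2\le0$.
\end{itemize}
We construct a nonzero limit on the cone and then show that it vanishes.

Let $f=\rho^{(1-n)/2}e^{i\rho}L^{-1/2}b(\rho/L)\phi(y)$, where $b\in C_c^\infty(1,2)$ is normalized so that $\|f\|_{L^2(C(Y))}=1$. Since $\|(\LC-1)f\|=O(1/L)$, we may fix $L$ so that this norm is at most $1/8$. Put $f_\lambda=\lambda^{n/2}f(\lambda\rho,y)$ on $X^\circ$. By the spectral theorem, $\|f_\lambda-\Pi_\lambda f_\lambda\|\le1/4+o(1)$ as $\lambda\to0$. Let
\[
w_{j,\lambda}=(\lambda^{-2}\LV)^j\Pi_\lambda f_\lambda,\qquad j\ge0.
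\]
Then $\|w_{j,\lambda}\|\lesssim2^j$, and $\|w_{j,\lambda}\|_{L^r}\lesssim2^j\lambda^\sigma$ by \eqref{Pi}. By elliptic regularity, along a sequence $\lambda\to0$ the functions $\lambda^{-n/2}w_{j,\lambda}(\rho/\lambda,y)$ converge in $C^\infty(C(Y))$ to limits $W_j$, with
\[
\LC W_j=W_{j+1},\qquad\|W_j\|_{L^r}\lesssim2^j,\qquad|\langle W_0,f\rangle|\ge3/4.
\]
Put $U_j(\rho)=\rho^{(n-2)/2}\int_YW_j\phi\,dv_{h(0)}$. Then $U_0\ne0$, and
\[
-U_j''-\rho^{-1}U_j'+\nu^2\rho^{-2}U_j=U_{j+1},\qquad\|\rho^{1-\sigma}U_j\|_{L^r(d\rho/\rho)}\lesssim2^j.
\]
Define
\[
\mathcal VU(\rho)=-\int_0^\rho\frac{\sinh(\nu\log(\rho/s))}\nu\,U(s)\,s\,ds.
\]
The fraction is bounded in modulus by $(\rho/s)^{\Re\nu}\log(\rho/s)$, and $\Re\nu<1+\sigma$. So H\"older's inequality gives $|\mathcal VU_{j+1}|\lesssim2^j\rho^{1+\sigma}$. By variation of constants,
\[
U_j=A_j\rho^\nu+B_j\rho^{-\nu}+\mathcal VU_{j+1},
\]
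where $\rho^{\pm\nu}$ are replaced by $1$ and $\log\rho$ if $\nu=0$.

We claim that $A_j=B_j=0$. In case (b), no nonzero homogeneous solution lies in $L^r((0,1),d\rho/\rho)$, and the claim follows. In case (a), $\rho^{1-\sigma-\nu}$ is not in this space, so $B_j=0$. To find $A_j$, use $\LV\psi=0$. For fixed $S>0$,
\[
\lambda^{1-\nu}\langle w_{j+1,\lambda},\chi_{S/\lambda}\psi\rangle=\lambda^{-1-\nu}\langle w_{j,\lambda},[\LV,\chi_{S/\lambda}]\psi\rangle.
\]
Since $\nu<1+\sigma$, we have $\|\chi_T\psi\|_{L^{r'}}\lesssim T^{1+\sigma-\nu}$. So the left side is $O_j(S^{1+\sigma-\nu})$, uniformly as $\lambda\to0$. The right side converges to
\[
\int_0^\infty U_j\cdot\big([-\partial_\rho^2-\rho^{-1}\partial_\rho,\chi_S]\rho^{-\nu}\big)\,\rho\,d\rho=-2\nu A_j+O_j(S^{1+\sigma-\nu}).
\]
Letting $S\to0$ gives $A_j=0$.

Thus $U_0=\mathcal V^kU_k$ for every $k$. If $|U|\le\rho^\mu$ with $\mu\ge1+\sigma$, then $|\mathcal VU|\le\rho^{\mu+2}(\mu+2-\Re\nu)^{-2}$. Therefore
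\[
|U_0(\rho)|\lesssim2^k\rho^{2k-1+\sigma}\prod_{i=1}^{k-1}(2i)^{-2}\longrightarrow0\qquad(k\to\infty).
\]
This contradicts $U_0\ne0$, and Theorem \ref{thm}(i) is proved.

\section{Strichartz estimates in the presence of mild trapping}

We now prove Theorem \ref{thm}(ii). Necessity follows from (i). By (i) and Lemma \ref{LP}, sufficiency reduces to a uniform estimate on the range of $\one_{I_\lambda}(\LV)$ for large $\lambda$. In this section $R=R_0$, and $\zeta=\tau+i\epsilon$ with $\tau\in I_\lambda$ and $0<|\epsilon|\le\tau$.

\begin{proposition}\label{prop:high}
Assume (T1). For large $\lambda$,
\begin{equation}\label{reshigh}
\|\omega(\Delta_g-\zeta)^{-1}\omega\|+\|\omega(\LV-\zeta)^{-1}\omega\|\lesssim\lambda^{-1}\log\lambda.
\end{equation}
If $u=e^{it\Delta_g}u_0$ with $u_0=\one_{I_\lambda}(\Delta_g)u_0$, then
\begin{equation}\label{smhigh}
\int_\R\big(\lambda^2\|u\|_\Omega^2+\|\nabla u\|_\Omega^2\big)dt\lesssim\lambda L\|u_0\|^2
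\end{equation}
in each of two cases: $L=\log\lambda$ and $\Omega=\{\rho\le2L\}$; or $L=1$ and $\Omega$ is a fixed compact set disjoint from $\pi(K)$.
\end{proposition}

\begin{proof}
Let $(\Delta_g-\zeta)w=f$, and let $\beta\in C_c^\infty$ equal $1$ on a large compact set. Lemma \ref{lem:mor} with $L=1$ and \eqref{cacc} give
\[
\|\omega w\|\lesssim\|\beta w\|+\lambda^{-1}\|\omega^{-1}f\|.
\]
With (T1), this bounds $\omega(\Delta_g-\zeta)^{-1}\beta$ by $C\lambda^{-1}\log\lambda$. Taking adjoints and using the same inequality again proves \eqref{reshigh} for $\Delta_g$. A Neumann series proves it for $\LV$, since $\omega^{-2}V$ is bounded.

Next let $L=\log\lambda$. By (T1) and \eqref{imag}, $|\epsilon|\|\beta w\|^2\lesssim\lambda^{-1}L\|f\|^2$. Also $\lambda\|w\|+\|\nabla w\|\lesssim\lambda|\epsilon|^{-1}\|f\|$. Lemma \ref{lem:mor} with this $L$ gives
\[
|\epsilon|\big(\lambda^2\|w\|_\Omega^2+\|\nabla w\|_\Omega^2\big)\lesssim\lambda L\|f\|^2,
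\]
and Lemma \ref{kato} gives \eqref{smhigh}. For the second case, \cite[Theorem 1.2]{DV} shows that a polynomial bound on the cutoff resolvent implies $\|\beta(\Delta_g-\zeta)^{-1}\beta\|\lesssim\lambda^{-1}$ whenever $\beta\in C_c^\infty$ vanishes near $\pi(K)$. Now use \eqref{imag}, \eqref{cacc} and Lemma \ref{kato}.
\end{proof}

The next proof follows the time slicing of \cite{ST,BGH}. Near the trapped set we place the spatial cutoff at distance $\log\lambda$. The commutator can then be estimated in $L^1_tL^2$ on each slice, and $q=2$ is allowed.

\begin{proposition}\label{prop:free}
Assume (T1) and (T2). For every admissible pair, \eqref{str} holds for $\Delta_g$ on the range of $\one_{I_\lambda}(\Delta_g)$, uniformly for large $\lambda$.
\end{proposition}

\begin{proof}
Let $u$ be as above, with $\|u_0\|=1$. By \cite[Theorem 1.3]{BM}, for $n\ge2$ a polynomial bound on the cutoff resolvent implies all the global high energy Strichartz estimates outside a large compact set. It remains to bound $\beta u$ in two cases.

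\emph{Case 1: $\beta=\beta_K$.} Put $L=\log\lambda$, $\theta=\chi_L$ and $H=\Delta_g$.

\emph{Case 2: $\beta\in C_c^\infty$ vanishes near $\pi(K)$.} Put $L=1$. Take $\theta\in C_c^\infty$ vanishing near $\pi(K)$ and equal to $1$ on the support of $\beta$. Let $H$ be the Laplacian of a closed manifold that contains a neighborhood of the support of $\theta$ isometrically.

Let $T=L/\lambda$ and $\Pi=\one_{[\lambda^2/2,8\lambda^2]}(H)$. For any interval $J$ of length $T$,
\begin{equation}\label{slice}
\|\beta e^{itH}\Pi f\|_{L^q(J;L^r)}\lesssim\|f\|.
\end{equation}
This is (T2) in Case 1, and \cite[Proposition 2.9]{BGT} in Case 2. Put $v=\theta u$ and $F=(D_t-H)v=-[\Delta_g,\theta]u$. The first two derivatives of $\theta$ are $O(1/L)$, so \eqref{smhigh} gives
\[
\|v\|_{L^2L^2}\lesssim T^{1/2},\qquad\|F\|_{L^2L^2}\lesssim T^{-1/2}.
\]
By Lemma \ref{ell}, $\|(1-\Pi)v\|_{L^qL^r}\lesssim\lambda^{-1}T^{-1/2}\lesssim1$. For each $s\in J$, Duhamel's formula, Minkowski's inequality and \eqref{slice} give
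\[
\|\beta\Pi v\|_{L^q(J;L^r)}\lesssim\|v(s)\|+\|F\|_{L^1(J;L^2)}.
\]
Averaging in $s$ bounds the left side by
\[
C\big(T^{-1/2}\|v\|_{L^2(J;L^2)}+T^{1/2}\|F\|_{L^2(J;L^2)}\big).
\]
Sum over a partition of $\R$ into such intervals, using $\ell^2\subset\ell^q$. Since $\beta u=\beta v$, this completes the proof.
\end{proof}

Now let $u=e^{it\LV}u_0$, with $u_0=\one_{I_\lambda}(\LV)u_0$ of norm $1$. Then $(D_t-\Delta_g)u=Vu$. By \eqref{reshigh} and Lemma \ref{kato},
\[
\|\omega^{-2}Vu\|_{L^2L^2}\lesssim\|\omega u\|_{L^2L^2}\lesssim(\lambda^{-1}\log\lambda)^{1/2}.
\]
If $n\ge3$, Lemma \ref{lem:tr} with $A\sim\log\lambda$ gives
\[
\|u\|_{L^qL^r}\lesssim1+\lambda^{-1/2}(\log\lambda)^{3/2}\lesssim1.
\]
If $n=2$, let $\Pi=\one_{[\lambda^2/2,8\lambda^2]}(\Delta_g)$. Lemma \ref{ell} bounds $(1-\Pi)u$. By \eqref{reshigh}, $\omega e^{it\Delta_g}\Pi$ maps $L^2$ to $L^2L^2$ uniformly. Its adjoint, Proposition \ref{prop:free}, Duhamel's formula and the Christ--Kiselev lemma then bound $\Pi u$. The proof of Theorem \ref{thm} is complete.

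\section{The inhomogeneous Strichartz estimate}

We prove Theorem \ref{thm-in}. Let
\[
\mathcal NF(t)=\int_{s<t}e^{i(t-s)\LV}P_cF(s)\,ds.
\]
By time translation and reversal, \eqref{inh} is equivalent to the same bound for $\mathcal N$, and to the same bound for $\mathcal N^*$. If $P_Y>0$, Hardy's inequality shows that the form of $\LV$ is nonnegative on functions supported far out on the end. By IMS localization there are then only finitely many negative eigenvalues. Their eigenfunctions decay exponentially, by Agmon's estimate. In particular $I-P_c$ has finite rank.

\subsection{Sufficiency}

Assume that $P_Y>0$ and $\OO\cap(0,2]=\emptyset$. All eigenfunctions then lie in $\rho^{-1}L^2$. So $P_c$ and the projection $P_0$ onto $\ker\LV$ are bounded on $\rho^{\pm1}L^2$, and $P_c$ is bounded on the Lorentz space $L^{2_*,2}$. Let $G(\zeta)=(\LV-\zeta)^{-1}P_c$. We claim that
\begin{equation}\label{super}
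\sup_{\zeta\notin\R}\|\rho^{-1}G(\zeta)\rho^{-1}\|<\infty.
\end{equation}
When $|\Im\zeta|\le\Re\zeta$ we have \eqref{reslow} and \eqref{reshigh}, together with $\|(\LV-\zeta)^{-1}(I-P_c)\|\le|\zeta|^{-1}$. For other $\zeta$ we have $\|G(\zeta)\|\lesssim|\zeta|^{-1}$. This proves \eqref{super} for $|\zeta|\ge R_0^{-2}$. For $|\zeta|=R^{-2}$ with $R\ge R_0$, it shows that
\begin{equation}\label{om1}
\|\omega_1G(\zeta)\omega_1\|\lesssim R^2,\qquad\omega_1=(1+\rho/R)^{-1}.
\end{equation}
Let $w=G(\zeta)f$ with $f\in\rho^{-1}L^2$, and put $v=\chi_Rw$. Lemma \ref{lem:b} with $s=1$, where $N_1=\ker\LV$, and \eqref{cacc} give
\[
\|\rho^{-1}(v-P_0v)\|\lesssim\|\rho\LV v\|\lesssim\|\rho f\|+R^{-1}\|\omega_1w\|.
\]
Since $P_0w=0$, we have $P_0v=-P_0(1-\chi_R)w$. Also $\|\rho^{-1}(1-\chi_R)w\|\lesssim R^{-1}\|\omega_1w\|$. Hence
\begin{equation}\label{ap}
\|\rho^{-1}w\|\lesssim\|\rho f\|+R^{-1}\|\omega_1w\|.
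\end{equation}
By \eqref{om1} and \eqref{ap}, $\|\rho^{-1}G(\zeta)\omega_1\|\lesssim R$. Taking adjoints and using \eqref{ap} again proves \eqref{super}.

By Plancherel's theorem, \eqref{super} gives $\|\rho^{-1}\mathcal NF\|_{L^2L^2}\lesssim\|\rho F\|_{L^2L^2}$. We conclude as in \cite{BM2,ZZ}. For nontrapping $g$, the retarded operator $\mathcal N_0$ of $\Delta_g$ maps $L^2L^{2_*,2}$ to $L^2L^{2^*,2}$; see \cite{HZ} and \cite[Lemma 3.1]{ZZ}. Duhamel's formula reads $\mathcal NF=\mathcal N_0(P_cF+iV\mathcal NF)$. Since $\rho^{-1}\in L^{n,\infty}$, we have $\rho^{-1}L^2\subset L^{2_*,2}$, and so
\begin{equation}\label{duh}
\|\mathcal NF\|_{L^2L^{2^*,2}}\lesssim\|F\|_{L^2L^{2_*,2}}+\|\rho^{-1}\mathcal NF\|_{L^2L^2}.
\end{equation}
It follows that $\mathcal N\rho^{-1}$, and likewise $\mathcal N^*\rho^{-1}$, maps $L^2L^2$ to $L^2L^{2^*,2}$. By duality, the last term of \eqref{duh} is bounded by $C\|F\|_{L^2L^{2_*,2}}$. The inclusions $L^{2_*}\subset L^{2_*,2}$ and $L^{2^*,2}\subset L^{2^*}$ give \eqref{inh}.

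\subsection{Necessity}

If \eqref{inh} holds, then $\mathcal N+\mathcal N^*$ is bounded, and the $TT^*$ argument gives the homogeneous endpoint estimate. By Theorem \ref{thm}, $P_Y>0$ and $\OO\cap(0,2)=\emptyset$. It remains to exclude a state $\psi$ of order $2$.

Apply the bound for $\mathcal N$ to $F(s)=\one_{s<0}e^{\epsilon s}f$, with $f\in C_c^\infty$, and restrict to $t<0$. This gives
\[
\|(\LV+i\epsilon)^{-1}P_cf\|_{L^{2^*}}\lesssim\|f\|_{L^{2_*}}.
\]
Pair with $f$, take real parts, and let $\epsilon\to0$. We obtain $\|\LV^{-1/2}P_cf\|\lesssim\|f\|_{L^{2_*}}$. By duality, for $v\in C_c^\infty$,
\[
\|P_cv\|_{L^{2^*}}\lesssim\|\LV^{1/2}P_cv\|\lesssim\|v\|_{(1)},
\]
where the last step uses the decay of the finitely many eigenfunctions with negative eigenvalue. By \eqref{sob}, also $\|(I-P_c)v\|_{L^{2^*}}\lesssim\|v\|_{(1)}$. All norms on the range of $I-P_c$ are equivalent, so $|\langle v,\psi\rangle|\lesssim\|v\|_{(1)}$. But for $v=\chi_T\rho^2\psi$, both $\langle v,\psi\rangle$ and $\|v\|_{(1)}^2$ are comparable to $\log T$ as $T\to\infty$. This contradiction proves Theorem \ref{thm-in}.

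\section{Appendix: Kato smoothing and time frequencies}

We use Kato's theorem in the following local form; see \cite{Kato} and \cite[Theorems XIII.25 and XIII.30]{RS}.

\begin{lemma}\label{kato}
Let $H$ be self-adjoint, let $T$ be $H$-bounded, and let $I$ be a compact interval. If $|\epsilon|\|T(H-\tau-i\epsilon)^{-1}\|^2\le a$ for all $\tau\in I$ and all small $\epsilon\ne0$, then
\[
\|Te^{itH}\one_I(H)u_0\|^2_{L^2L^2}\le Ca\|u_0\|^2,
\]
where $C$ is an absolute constant.
\end{lemma}

For bounded $T$, the resolvent identity gives
\begin{equation}\label{imag}
|\epsilon|\|T(H-\tau-i\epsilon)^{-1}\|^2\le\|T(H-\tau-i\epsilon)^{-1}T^*\|.
\end{equation}
If $v$ has time frequencies in $[-8\lambda^2,8\lambda^2]$, Young's inequality gives
\begin{equation}\label{bern}
\|v\|_{L^qL^r}\lesssim\lambda^{2/p-2/q}\|v\|_{L^pL^r},\qquad1\le p\le q\le\infty.
\end{equation}

The next lemma replaces Littlewood--Paley theory for $\LV$.

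\begin{lemma}\label{LP}
Let $2\le q,r<\infty$, and let finitely many functions $u_j$ have time frequencies in $I_{2^j}$. Then $\|\sum_ju_j\|^2_{L^qL^r}\lesssim\sum_j\|u_j\|^2_{L^qL^r}$.
\end{lemma}

\begin{proof}
Choose $\varphi\in C_c^\infty(0,\infty)$ equal to $1$ near $[1,4]$. The map $(f_j)\mapsto\sum_j\varphi(4^{-j}D_t)f_j$ is a Calder\'on--Zygmund operator in $t$, from $L^r(\ell^2)$-valued to $L^r$-valued functions. It is bounded on $L^r_t$ by the scalar theory and Fubini's theorem, hence on $L^q_t$ by \cite{BCP}. Minkowski's inequality completes the proof.
\end{proof}

\begin{lemma}\label{ell}
Let $H$ be the Laplacian of $X^\circ$ or of a closed $n$-manifold, with $\lambda\ge1$, or of a flat two-dimensional cone, with $\lambda>0$. Put $\Pi=\one_{[\lambda^2/2,8\lambda^2]}(H)$. If $v\in L^\infty L^2$ has time frequencies in $I_\lambda$ and $(D_t-H)v=F$, then for admissible $(q,r)$,
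\[
\|(1-\Pi)v\|_{L^qL^r}\lesssim\|(H+\lambda^2)^{-1/2}F\|_{L^2L^2}.
\]
\end{lemma}

\begin{proof}
If $\tau\in I_\lambda$ and $0\le\mu\notin[\lambda^2/2,8\lambda^2]$, then $|\tau-\mu|\gtrsim\mu+\lambda^2$. The Fourier transform in $t$ therefore bounds $\|(H+\lambda^2)^{1/2}(1-\Pi)v\|_{L^2L^2}$ by the right side. Now use Sobolev's inequality $\|w\|_{L^r}\lesssim\lambda^{\sigma-1}\|(H+\lambda^2)^{1/2}w\|$ and \eqref{bern}.
\end{proof}

\end{document}
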